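\documentclass[11pt]{article}
\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\baselineskip=0.65cm

\begin{center}
\Large
{\bf Comment on the largest modulation fraction allowed for a Dark Matter
signal in DAMA (arXiv:1210.5501, arXiv:1210.6199)}
\vspace{0.5cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\normalsize

\begin{abstract}
We show that the spectrum of an annual modulation sets a lower limit on the
unmodulated signal, independent of the Dark Matter mass and of any background
model. For standard elastic scattering in any isotropic halo, the DAMA
modulation fraction in (2--4) keV cannot exceed $(30\pm2)\%$, or $(24\pm2)\%$
if the signal follows a cosine law.
\end{abstract}

We return to the discussion between Ref.~\cite{psy} and the Comment
\cite{comment} on the room that $^{40}$K leaves for a Dark Matter signal in
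DAMA; see also \cite{addendum,final}. We address one question: how small can
the unmodulated signal $S_0$ be, once the modulation amplitude $S_m$ is given?
The Dark Matter origin of the modulation is only a hypothesis under test here.
DAMA continues to report the effect \cite{dama26}, while other experiments
contradict it \cite{cosine,global}.

The electron capture of $^{40}$K to the ground state of $^{40}$Ar, from which
the discussion started, has since been measured. Its intensity is
$0.0095\pm0.0022\pm0.0010$ times that of the capture to the excited state
\cite{kdk}. Neither this number nor the potassium content of the crystals
enters the limit derived below.

According to Ref.~\cite{psy}, 10 ppb of potassium call for a modulation
fraction $S_m/S_0$ of at least 20\%. Ref.~\cite{comment} answers with the upper
limit $S_0\le0.25$ cpd/kg/keV, later lowered to 0.24 in (2--3) keV and 0.12 in
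(3--4) keV \cite{dama19}. These limits bound the fraction from below. They do
not tell how large a fraction Dark Matter can supply.

That question has been studied at fixed Dark Matter mass. Herrero-Garcia,
Schwetz and Zupan \cite{hsz} bounded the integral of the modulation amplitude by
the unmodulated rate, to first order in the Earth's velocity and for halos
smooth on that scale. Ours is an inequality of the same type. Gondolo and Scopel
\cite{gs} profiled numerically over isotropic halos, for scattering on sodium
and masses up to 15 GeV, and found fractions from a few percent to about 25\%.
Kahlhoefer et al.\ \cite{kahl} maximized the modulation numerically over
streams, for arbitrary decreasing cross sections. At a given light mass these
methods can be more restrictive than ours. For unspecified mass and quenching
factors, however, the only previous limit known to us is the positivity of the
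rate, $S_0\ge S_m$. We raise it by a factor 3.4, with no expansion in the
Earth's velocity and no smoothness assumption on the halo.

The hypotheses are the following. Let $x$ be the deposited energy and $E$ the
detected one, both in keV electron equivalent. The spectrum of deposits is a
sum, or an integral, of terms
\be
R(x,t)=F(x)\,\eta\big(k\sqrt{x},V(t)\big),\qquad
\eta(v,V)=\int d^3u\,f({\bf u})\,
\frac{\Theta(|{\bf u}-{\bf V}|-v)}{|{\bf u}-{\bf V}|}.
\label{model}
\ee
In each term $k>0$ is arbitrary, $F\ge0$ is any non-increasing function, and $f$
is any normalized velocity distribution isotropic in the Galactic frame, in
which the detector has velocity ${\bf V}$. This describes elastic scattering with
$d\sigma/dx\propto F(x)/v^2$ for any masses, any mixture of sodium and iodine,
and any constant quenching factors. It includes the usual spin-independent and
spin-dependent interactions, with heavy or light mediators, when recoils beyond
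the first minimum of the form factor are neglected. As in \cite{hsz}, the Earth's
orbit is taken as circular and gravitational focusing is neglected. With
$\phi=2\pi(t-t_0)/{\rm yr}$,
\be
V^2=V_\odot^2+v_\oplus^2+2V_\odot v_\oplus\cos\gamma\cos\phi\equiv V_0^2D,
\qquad D=1+\epsilon^2+2\epsilon\cos\phi,\qquad 0\le\epsilon<1.
\label{orbit}
\ee
The values $V_\odot=232$ km/s, $v_\oplus=30$ km/s and $\gamma=60^\circ$
\cite{dama19} give $\epsilon=0.0639$. A larger $V_\odot$ strengthens the limit.

The efficiency-corrected detected spectrum is
$S(E,t)=\int G(E|x)R(x,t)\,dx$, where $G$ is a Gaussian in $E$ with mean $x$ and
variance $sx$. Any $s\le0.222$ is allowed, and $s$ may differ among crystals and
data sets. For the DAMA resolution $\sigma=0.448\sqrt x+0.0091x$
\cite{apparatus}, the ratio $\sigma^2/x$ lies between 0.212 and 0.222 over
(2--6) keV.

Denoting the yearly average by $\langle\cdot\rangle$, we define for any quantity
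$q(t)$
\be
q_0=\langle q\rangle,\qquad q_m=2\langle q\cos\phi\rangle,\qquad
\bar q=\langle wq\rangle,\qquad w=\frac{2\sin^2\phi}{D}.
\ee
We also introduce the weight
\be
g(E)=1-\sqrt{2/E}\quad(2\le E\le4),\qquad
g(E)=\frac{2-\sqrt2}{\sqrt E}\quad(4\le E\le6),
\ee
with $g=0$ elsewhere. Our result is that every signal of this class obeys
\be
W\equiv\int g\,S_m\,dE\;\le\;1.05\,\epsilon\int_2^4\bar S\,dE
\;\le\;1.05\,\frac{1.2173\,\epsilon}{\sqrt{1-\epsilon^2}}\int_2^4S_0\,dE .
\label{main}
\ee
Since Eq.~(\ref{main}) is linear in the signal, it is enough to prove it for one
term of Eq.~(\ref{model}).

We begin with the halo. For a fixed vector ${\bf a}$ and a random direction
${\bf n}$, $|{\bf n}\cdot{\bf a}|$ is uniform on $[0,|{\bf a}|]$. Hence
$\eta(\cdot,V)$ is the probability density of $|{\bf n}\cdot({\bf u}-{\bf V})|$.
This is the angular average of the Radon transform used in \cite{radon}. By
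isotropy $\xi={\bf n}\cdot{\bf u}$ is symmetric and independent of ${\bf n}$.
It is therefore independent of $c=-{\bf n}\cdot{\bf V}/V$, which is uniform on
$[-1,1]$. Thus $I(v,V)\equiv\int_v^\infty\eta\,dv'$ is the probability that
$|\xi+cV|>v$. At fixed $\xi$, the overlap of $[\xi-V,\xi+V]$ with $[-v,v]$ gives
\be
P\big(|\xi+cV|\le v\big)=
\min\Big\{1,\ \frac vV,\ \frac{(V+v-|\xi|)_+}{2V}\Big\},
\label{overlap}
\ee
where $y_+=\max(y,0)$.

If $v$ and $V$ are both multiplied by $\lambda>1$, the first two entries are
unchanged and the third does not decrease. So $I(\lambda v,\lambda V)\le I(v,V)$.
Next, at fixed $|{\bf u}|$ the variable $\xi$ is uniform on
$[-|{\bf u}|,|{\bf u}|]$. The same formula, with the roles of $\xi$ and $cV$
exchanged, shows that $P(|\xi+cV|\le v)$ does not increase with $|c|V$. Both
facts are elementary cases of Anderson's inequality \cite{anderson}. Finally,
the density of $\xi+cV$ at $v$ is $P(|\xi-v|<V)/2V$, and $\eta$ is twice this
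density. We have obtained
\be
0\le V\partial_VI\le v\,\eta,\qquad\quad
V\eta=P(|\xi-v|<V)\ \ \mbox{is non-decreasing in $V$}.
\label{halo}
\ee
The function $I$ is locally Lipschitz, and the derivatives are meant almost
everywhere.

Now fix $0<x_1<x_2\le\infty$ and let $J=\int_{x_1}^{x_2}R\,dx/\sqrt x$.
Following \cite{kahl}, we write $F$ on this interval as a positive superposition
of steps $\Theta(y-x)$ with $x_1\le y\le x_2$. Their total weight is at most
$F(x_1)$. Each step contributes $(2/k)[I(k\sqrt{x_1},V)-I(k\sqrt y,V)]$ to $J$.
Using the upper bound in Eq.~(\ref{halo}) for the first term and the lower bound
for the second, we get
\be
V\partial_VJ\le2\sqrt{x_1}\,R(x_1,t).
\label{local}
\ee
The constant $k$, which carries the masses and the quenching factor, has
cancelled. Since $d\ln V/d\phi=-\epsilon\sin\phi/D$, an integration by parts
gives $q_m=\epsilon\langle w\,V\partial_Vq\rangle$ for any Lipschitz function
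$q(V)$. Therefore
\be
\int_{x_1}^{x_2}\frac{R_m(x)}{\sqrt x}\,dx\;\le\;2\epsilon\sqrt{x_1}\,\bar R(x_1).
\label{floor}
\ee

This inequality cannot be improved within the class (\ref{model}). A halo at rest
with $F=1$ has $R=\Theta(V-k\sqrt x)/V$, and it gives equality in
Eqs.~(\ref{local}) and (\ref{floor}) at every $x_1$ when $x_2=\infty$. Moreover,
let $A(x)\ge0$ be any smooth spectrum of bounded support, and set
\be
\Sigma(x)=\frac{1}{2\epsilon\sqrt x}\int_x^\infty\frac{A(y)}{\sqrt y}\,dy .
\ee
Since $\Sigma$ is non-increasing, $R=(V_0/V)\,\Sigma(xV_0^2/V^2)$ is a positive
superposition of such terms with different $k$. To leading order in $\epsilon$
it has $R_0=\bar R=\Sigma$ and $R_m=-\epsilon(\Sigma+2x\Sigma')=A$. To this order
every such modulation spectrum is thus realized with the unmodulated rate at its
lower limit, at all energies simultaneously. A single candidate, with fixed
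values of $k$, may of course need a larger rate.

The weighted mean is related to the ordinary one as follows. Define $\psi$ by
$e^{i\psi}=(\epsilon+e^{i\phi})/\sqrt D$, which is Landen's substitution. It
increases from 0 to $\pi$ together with $\phi$, and
\be
w=2\sin^2\psi,\qquad
\frac{d\phi}{\sqrt D}=\frac{d\psi}{\sqrt{1-\epsilon^2\sin^2\psi}} .
\ee
By Eq.~(\ref{halo}), $VR$ does not increase with $\psi$ on $[0,\pi]$. It is
therefore a positive superposition of steps $\Theta(\theta-\psi)$. For each step
\be
\frac{\bar R}{R_0}=
\frac{\int_0^\theta2\sin^2\psi\,(1-\epsilon^2\sin^2\psi)^{-1/2}\,d\psi}
     {\int_0^\theta(1-\epsilon^2\sin^2\psi)^{-1/2}\,d\psi}
\le\frac{1-\sin(2\theta)/(2\theta)}{\sqrt{1-\epsilon^2}}
\le\frac{1.2173}{\sqrt{1-\epsilon^2}},
\ee
because $\sin y/y>-0.2173$. Smearing with $G$ preserves this bound, which proves
the second inequality in Eq.~(\ref{main}).

The first inequality requires the energy resolution. Write
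$\tilde p(x)=\int G(E|x)\,p(E)\,dE$. The function $\sqrt x\,\tilde g(x)$ is
smooth and positive, and it vanishes at 0 and at infinity. Each set on which it
exceeds a given level is a union of intervals. Over all levels, the left ends of
these intervals have density $[(\sqrt x\,\tilde g)']_+$. Applying
Eq.~(\ref{floor}) to each interval and integrating over the levels,
\be
W=\int\tilde g\,R_m\,dx\le\epsilon\int(\tilde g+2x\tilde g')_+\,\bar R\,dx .
\label{test}
\ee
The Gaussian obeys $\partial_xG=-\partial_EG+(s/2)\partial_E^2G$ and
$(E-x)G=-sx\,\partial_EG$. Hence, with derivatives taken as distributions,
\be
2\tilde g'=(2g'+sg'')^{\sim},\qquad (Ep)^{\sim}=x\,(p+sp')^{\sim}.
\ee
Let $Y(E)=s^{-1}\int_{-\infty}^Ee^{-(E-E')/s}g(E')\,dE'$, so that $Y+sY'=g$. The
choice $p=g'+Y'$ gives $p+sp'=2g'+sg''$. It follows that
$\tilde g+2x\tilde g'=\tilde h$, where $h=g+E(g'+Y')$. Since $G\ge0$,
Eq.~(\ref{test}) implies
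\be
W\le\epsilon\int h_+\,\bar S\,dE .
\label{detected}
\ee

The function $h$ vanishes below 2 keV. At 6 keV it has a negative delta
function, and above 6 keV it equals $-EY/s<0$. Only two intervals remain.

On $(2,4)$ one has $g,g',Y'\ge0$, so $h\ge0$. There $g+2Eg'=1$, so
$h=1-sEY''$ and, for $2\le X\le4$,
\be
\int_2^Xh\,dE=X-2-s\,[XY'(X)-Y(X)]\le X-2 .
\label{cum}
\ee
Indeed the bracket equals $s^{-1}\int_2^Xe^{-(X-E)/s}[Xg'(E)-g(E)]\,dE$, and
$Xg'(E)\ge(2E)^{-1/2}>0.35>g(E)$. At $X=4$, using $Y=g-sY'$, the integral in
Eq.~(\ref{cum}) equals $2+sg(4)-s(4+s)Y'(4)$.

On $(4,6)$ one has $g+2Eg'=0$, so $h=Ez$ with $z=Y'-g'$. Here
$z'=-z/s-g''\le-z/s$, and $z(4^+)=Y'(4)+g(4)/8>0$. Thus
$z\le z(4^+)e^{-(E-4)/s}$, and $\int_4^6h_+\,dE\le s(4+s)\,z(4^+)$. In the sum of
the two intervals $Y'(4)$ cancels:
\be
\int h_+\,dE\le2+\frac{s(12+s)}{8}\,g(4)<2.1 .
\ee
Together with Eq.~(\ref{cum}), this gives $\int_2^Xh_+\,dE\le1.05\min(X-2,2)$
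for every $X\ge2$.

To conclude, we need that $\bar S$ does not increase with $E$. Since $R$ does
not increase with $x$, it suffices to check this for a step $\Theta(T-x)$. With
$\Phi$ the normal distribution function and $E>0$,
\be
\int_0^TG(E|x)\,dx=\Phi\Big(\frac{T-E}{\sqrt{sT}}\Big)
-e^{2E/s}\,\Phi\Big(-\frac{T+E}{\sqrt{sT}}\Big),
\ee
as differentiation in $T$ shows. The derivative in $E$ is
$-(2/s)\,e^{2E/s}\,\Phi(-(T+E)/\sqrt{sT})<0$. Hence $\bar S$ is a positive
superposition of steps $\Theta(X-E)$, and
$\int h_+\bar S\,dE\le1.05\int_2^4\bar S\,dE$. With Eq.~(\ref{detected}), this
completes the proof of Eq.~(\ref{main}).

We apply the result to the 2.46 ton$\times$yr data set, for which
Ref.~\cite{dama19} gives both the binned amplitudes and the upper limits on
$S_0$. Eq.~(\ref{main}) applies unchanged to the later exposure \cite{dama26}.
The inputs are:
\begin{center}
\begin{tabular}{ccc}
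\hline
$E$ (keV) & $S_m$ (cpd/kg/keV) & $\int_{\rm bin}g\,dE$ (keV)\\
\hline
2.0--2.5 & $0.0178\pm0.0028$ & 0.0279\\
2.5--3.0 & $0.0190\pm0.0029$ & 0.0732\\
3.0--3.5 & $0.0178\pm0.0028$ & 0.1075\\
3.5--4.0 & $0.0109\pm0.0025$ & 0.1346\\
4.0--4.5 & $0.0110\pm0.0022$ & 0.1421\\
4.5--5.0 & $0.0040\pm0.0020$ & 0.1344\\
5.0--5.5 & $0.0065\pm0.0020$ & 0.1279\\
5.5--6.0 & $0.0066\pm0.0019$ & 0.1222\\
\hline
\end{tabular}
\end{center}
With independent errors, $W=(9.01\pm0.74)\times10^{-3}$ cpd/kg. This evaluation
approximates $S_m$ as constant within each bin. If $S_m$ varies by at most $d$
within a bin, Gr\"uss's inequality \cite{gruss} bounds the error from that bin by
one quarter of the product of its width, $d$, and the variation of $g$. The
variations of $g$ add up to 0.347. Taking $d=0.007$, the largest difference
between adjacent bins, the total is $0.3\times10^{-3}$, less than half the
statistical error.

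Averaged over (2--4) keV, the amplitude is $S_m=0.0164\pm0.0014$ cpd/kg/keV, and
Eq.~(\ref{main}) gives
\be
S_0\ge(0.055\pm0.005)\ \mbox{cpd/kg/keV},\qquad S_m/S_0\le(30\pm2)\% .
\label{result}
\ee
The errors are statistical, and the one on the ratio includes the correlation
between $S_m$ and $W$.

No assumption on the time profile enters Eq.~(\ref{result}). A stronger limit
holds if the signal in the window follows the law $S_0+S_m\cos\phi$ used in
\cite{psy,dama19}. The expansion
$\sin\phi/D=\sum_{j\ge1}(-\epsilon)^{j-1}\sin j\phi$ gives
\be
w=1-\epsilon\cos\phi-(1-\epsilon^2)\sum_{j\ge2}(-\epsilon)^{j-2}\cos j\phi ,
\ee
so in this case $\bar S=S_0-\epsilon S_m/2\le S_0$. The first inequality in
Eq.~(\ref{main}) then yields
\be
S_0\ge(0.067\pm0.006)\ \mbox{cpd/kg/keV},\qquad S_m/S_0\le(24\pm2)\% .
\label{cosine}
\ee
A semiannual term $S_2\cos2\phi$ would shift this limit on $S_0$ by
$(1-\epsilon^2)S_2/2$.

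Two of the hypotheses can be relaxed. First, the quenching factor may depend on
the recoil energy $E_R$. Let $x(E_R)$ be convex, with $x(0)=0$ and
$b\equiv d\ln x/d\ln E_R\le\beta$; convexity implies $b\ge1$. Then $R$ is still
non-increasing in $x$. Deriving Eq.~(\ref{test}) in the variable $E_R$ replaces
its weight by $(\tilde g+2bx\tilde g')_+\le\beta(\tilde g+2x\tilde g')_+$. The
lower limits on $S_0$ are simply divided by $\beta$.

Second, the halo need not be isotropic. Write it as a superposition of
components, each isotropic in its own rest frame; cold streams are allowed. Let
${\bf U}$, with $U>v_\oplus$, be the velocity of the Sun relative to one of them.
Eq.~(\ref{orbit}) holds for this component with a parameter $\epsilon_U$ and a
phase shift $\phi_U$, where
\be
\epsilon_U\le\frac{v_\oplus}{U},\qquad
\epsilon_U|\cos\phi_U|
=(1+\epsilon_U^2)\frac{|{\bf U}\cdot{\bf v}_\oplus(t_0)|}{U^2+v_\oplus^2}
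\le\frac{|{\bf U}\cdot{\bf v}_\oplus(t_0)|}{U^2}.
\ee
Its amplitude at the DAMA phase is $\cos\phi_U$ times that at its own phase.
Since $\cos\phi_U$ can be negative, we need Eq.~(\ref{main}) for $-W$ as well.
Eq.~(\ref{halo}) gives $V\partial_VS\ge-S$, hence $S_m\ge-\epsilon_U\bar S$ at the
component's own phase. Because $\int_2^Xg\,dE\le\min(X-2,2)$ and $\bar S$ is
non-increasing, the required bound follows. Summing over the components,
\be
|W|\le1.05\times1.2173\;
\sup_{\bf U}\frac{|{\bf U}\cdot{\bf v}_\oplus(t_0)|}{U\sqrt{U^2-v_\oplus^2}}\,
\int_2^4S_0\,dE .
\label{general}
\ee

In particular, suppose that no component drifts forward along the direction
$\hat{\bf y}$ of the Sun's motion, so that $U_y\ge V_\odot$. This allows any
number of transverse or retrograde streams. It also includes every centred
triaxial Gaussian whose axis of smallest dispersion is $\hat{\bf y}$, since this
is an isotropic Gaussian convolved with a distribution in the transverse plane.
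The vector ${\bf U}/U^2$ then lies in the ball of centre $\hat{\bf y}/2V_\odot$
and radius $1/2V_\odot$. The supremum in Eq.~(\ref{general}) is therefore at most
\be
\frac{v_\oplus(1+\cos\gamma)}{2\sqrt{V_\odot^2-v_\oplus^2}}=0.098,
\ee
which gives $S_0\ge(0.036\pm0.003)$ cpd/kg/keV. Eq.~(\ref{general}) loses its
force for components nearly at rest with respect to the Sun. Inelastic
scattering, form factors that rise with energy, and other velocity dependences
of the cross section are not covered.

Therefore, for standard elastic scattering in an isotropic halo, the unmodulated
DAMA signal in (2--4) keV is now bounded on both sides for every Dark Matter
mass. It lies between $0.055\pm0.005$ cpd/kg/keV and the upper limit of 0.18 from
\cite{dama19}, so the modulation fraction lies between about 9\% and 30\%. The
interval is not empty, in agreement with Ref.~\cite{comment}, and it does not
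exclude the 20\% of Ref.~\cite{psy}. Any background model, whatever its $^{40}$K
content, must however leave at least $0.11\pm0.01$ cpd/kg in this window for the
signal, where positivity asks for only 0.033. A model that leaves less excludes
this whole class of Dark Matter interpretations.

\end{document}
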